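\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{context}[theorem]{Context}

\newcommand{\gC}{\mathfrak C}
\newcommand{\gA}{\mathfrak A}
\newcommand{\rest}{{\restriction}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Tm}{\operatorname{Tm}}
\newcommand{\stars}{\medskip\centerline{$*\qquad*\qquad*$}\medskip}

\begin{document}

\title{Dependent theories and the three-cardinal conjecture}
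\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which cardinalities a family of definable sets can have in one
model of a dependent (NIP) or simple theory. We answer this in ZFC when
the prescribed cardinals lie between the number of nodes and the number
of branches of a tree: the only obstruction is co-analysability. In
particular, Shelah's three-cardinal conjecture of 1977 holds for these
theories, with any three distinct infinite cardinals in its hypothesis.
We also decide, for dependent theories, his companion conjecture on
passing from $\theta$-like to $\kappa$-like models for singular $\kappa$.
It is true for regular $\theta$, consistently false for
$\theta=\aleph_\omega$, and true for every uncountable $\theta$ if the
tree has height $\cf(\kappa)$. Definable Skolem functions are not assumed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
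\medskip

\noindent\S0\quad Introduction
\medskip

\noindent\S1\quad Existence of wide sequences
\begin{quote}
[A set is thin if it is co-analysable in a fixed definable set. A type
with no thin formula is realized by a sequence which meets every thin
set finitely often. This is the only use of dependence or simplicity in
the transfer theorems.]
\end{quote}

\noindent\S2\quad Arrays
\begin{quote}
[We replace the rows of an array of generators and witnesses one at a
time, so that the values in a given set do not depend on the position
in that row. Then we iterate this along a finite tree.]
\end{quote}

\noindent\S3\quad The transfer theorems
\begin{quote}
[We prove the Many-Cardinal Theorem \ref{many}, deduce the
three-cardinal conjecture for dependent and for simple theories
(\ref{three}), and prove the $\kappa$-like Model Theorem \ref{like}.]
\end{quote}

\noindent\S4\quad Necessity of the hypotheses
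\begin{quote}
[One dependent theory shows that the tree is needed, and that for
singular $\theta$ its height matters.]
\end{quote}

\section{Introduction}

We begin by recalling the problem. Let $T$ be a complete first order
theory and $P$ a unary predicate. A $(\kappa,\lambda)$-model of $T$ is a
model of cardinality $\kappa$ in which $P$ has cardinality $\lambda$. We
write $(\kappa,\lambda)\to(\kappa',\lambda')$ when every countable theory
with a $(\kappa,\lambda)$-model has a $(\kappa',\lambda')$-model, and
similarly for three cardinals and two predicates. A linearly ordered
model is $\kappa$-like when it has cardinality $\kappa$ and each of its
elements has fewer than $\kappa$ predecessors. For background see
\cite{CK}.

Transfer statements of this kind tend to depend on set theory. Chang
\cite{Ch65} proved $(\aleph_1,\aleph_0)\to(\lambda^+,\lambda)$ when
$\lambda=\lambda^{<\lambda}$, and Mitchell \cite{Mi72} showed, relative to
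a Mahlo cardinal, that it may fail for $\lambda=\aleph_1$. The transfer
theorems of ZFC which concern us here use trees.

\begin{definition}\label{tree}
Let $\delta$ be a limit ordinal. We call $(\kappa,\lambda)$ a
\emph{$\delta$-tree pair} when there is a set $B$ of $\kappa$ functions
with domain $\delta$ such that
$|\{\eta\rest\alpha:\eta\in B,\ \alpha<\delta\}|\le\lambda$.
We call it a \emph{tree pair} when this holds for some $\delta$. In the
notation of \cite{Sh77}, this is $\kappa<\mathrm{Ded}^*\lambda$.
\end{definition}

Necessarily $|\delta|\le\lambda$. We may decrease $\kappa$ or increase
$\lambda$. For every infinite $\lambda$, the pair
$(\lambda^{\aleph_0},\lambda)$ is an $\omega$-tree pair. Also
$(\lambda^+,\lambda)$ is a tree pair: use the least cardinal $\delta$ with
$\lambda^\delta>\lambda$.

\stars

Shelah \cite{Sh75,Sh77} proved that
$(\aleph_{\alpha+\omega},\aleph_\alpha)\to(\kappa,\lambda)$ for every tree
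pair with $\kappa\ge\lambda$. In \cite{Sh77} he conjectured two extensions.
\begin{enumerate}
\item[$\odot_1$] (The three-cardinal conjecture.) If
$\lambda\le\mu\le\kappa$ and $(\kappa,\lambda)$ is a tree pair, then
$(\aleph_{\alpha+\omega+\omega},\aleph_{\alpha+\omega},\aleph_\alpha)
\to(\kappa,\mu,\lambda)$.
\item[$\odot_2$] If a countable theory has a $\theta$-like model for an
uncountable limit cardinal $\theta$, the cardinal $\kappa$ is singular,
and $(\kappa,\lambda)$ is a tree pair for some $\lambda<\kappa$, then the
theory has a $\kappa$-like model.
\end{enumerate}

A second approach is to restrict the theory instead of the cardinals. A
countable stable theory with one two-cardinal model has all of them
\cite[Ch.~V, \S6]{Sh90}. T.~Bays \cite{Ba98} proved the same for o-minimal
theories, and treated arbitrarily many predicates. Dependent theories
include both classes, but here the cardinals must be restricted, since
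a tree with its branches can be dependent. Indeed, Chernikov and Shelah
\cite{ChSh} showed that for transfer to arbitrarily large gaps dependent
theories behave no better than arbitrary ones.

We show that within the range of a tree pair the problem has a complete
solution.
\begin{enumerate}
\item[$\boxplus_1$] Let $T$ be dependent or simple. Prescribe cardinals
$\ge|T|$ for a family of definable sets, so that their supremum and their
minimum form a tree pair. Some model realizes these cardinals if and only
if no set of the family is co-analysable in finitely many sets with
smaller prescribed cardinals (\ref{many}).
\item[$\boxplus_2$] Hence $\odot_1$ holds for dependent theories and for
simple theories. Any three distinct infinite cardinals may stand on its
left side (\ref{three}).
\item[$\boxplus_3$] For dependent theories $\odot_2$ holds for every
regular uncountable $\theta$, limit or not. It holds for every uncountable
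$\theta$ if we require a $\cf(\kappa)$-tree pair (\ref{like}).
\item[$\boxplus_4$] Consistently, $\odot_2$ fails for a dependent theory,
with $\theta=\aleph_\omega$ and $\kappa=\aleph_{\omega_1}$ (\ref{cohen}).
\end{enumerate}

We do not decide $\odot_1$ for arbitrary theories, and we do not treat
$\kappa$-like models for regular $\kappa$. Some assumption on $T$ is needed
in $\boxplus_1$ and $\boxplus_3$. To see this, expand $(\omega_1,<)$ by the
predicate $P=\omega$ and by a function $F$ such that $F(\alpha,-)$ maps
$\omega$ onto $\alpha+1$. In every model of its theory the proper initial
segments have cardinality at most $|P|$.

The difficulty is that the classical arguments add Skolem functions, and
these may destroy dependence. We keep the original language and allow the
witnesses to be chosen again at every step. All that must survive such a
change is that each row of generators is wide (\ref{widedef}). This
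property does not mention the witnesses or the other rows, so different
rows can be treated relative to different predicates.

Building a model by duplicating generators along the levels of a tree is
Shelah's idea \cite{Sh75,Sh77}. Baldwin and Laskowski \cite{BL} carry out
such constructions with Henkin witnesses. Co-analysability, and its role
as the obstruction to Vaughtian pairs, come from Herwig, Hrushovski and
Macpherson \cite{HHM}. A relative of our Claim \ref{cover} is the theorem of
M.~Bays, Ben-Neria, Kaplan and Simon \cite{BBKS} that a dependent structure
cannot define a cofinal family of finite subsets of $\omega_1$.

\begin{context}
$T$ is a complete theory in a language $L$ with infinite models, and $\gC$
is a monster model of $T$. Parameter sets and models are small relative to
$\gC$. ``Definable'' allows parameters. An \emph{instance} of
$\varphi(x,\bar y)$ is a set $\varphi(\gC,\bar a)$.
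\end{context}

We use the following known results.

\begin{fact}\label{facts}
In parts 1)--4) assume that $T$ is dependent.

1) For a finite set $\Delta$ of formulas, the number of $\Delta$-types over
$m$ parameter tuples is bounded by a polynomial in $m$. This is the
Sauer--Shelah lemma; see \cite{Si}.

2) For each $\varphi(x,\bar y)$ there is a finite bound on the number of
alternations of $\varphi(x,\bar a)$ along an indiscernible sequence,
independent of $\bar a$ and of the sequence \cite{Si}.

3) A formula forks over a model if and only if it divides over that model
\cite{ChKa}.

4) A global type which does not fork over a model $M$ is invariant under
the automorphisms of $\gC$ fixing $M$ pointwise \cite{Si}.

5) If $T$ is simple, there are no formula $\varphi$, number $N$ and tuples
$\bar a_i$ such that $\{\varphi(\bar y,\bar a_i):i<\omega\}$ is consistent
and each $\varphi(\bar y,\bar a_i)$ $N$-divides over
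$\{\bar a_j:j<i\}$ \cite[\S7.2]{TZ}.
\end{fact}

\section{Existence of wide sequences}

In this section $Q=Q(\gC,\bar c)\subseteq\gC$, where $Q(x,\bar u)\in L$, and
$C$ is a set containing $\bar c$. We allow $Q=\emptyset$.

\begin{definition}\label{thin}
Let $X\subseteq\gC$ be definable.

1) $\rk_Q(X)\le0$ when $X$ is finite.

2) $\rk_Q(X)\le d+1$ when $\rk_Q(X)\le d$, or when for some $k\ge1$ the set
$X$ is covered by a definable family
$\langle X_{\bar z}:\bar z\in Q^k\rangle$ of sets of rank $\le d$.

3) $X$ is \emph{$Q$-thin}, or \emph{co-analysable in $Q$}, when its rank is
finite. A formula is $Q$-thin when its instances have bounded finite rank.

4) $\cl_Q(A)$ is the union of the $Q$-thin sets definable over $A\cup C$.
A type $p\in S_1(A)$, where $A\supseteq C$, is \emph{large} when its
realizations lie outside $\cl_Q(A)$.

We omit $Q$ when it is clear. If $Q=\emptyset$, thin means finite.
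\end{definition}

\begin{observation}\label{basic}
1) The sets of rank $\le d$ are closed under definable subsets, finite
unions and automorphisms over $C$.

2) Let $\varphi(x,\bar y)\in L$, and let $W$ be a definable set with
$\rk\varphi(\gC,\bar a)\le d$ for all $\bar a\in W$. Then there is
$\vartheta(\bar y,\bar u)\in L$ such that
$W\subseteq\vartheta(\gC,\bar c)$ and
\[
\gC\models\vartheta(\bar a',\bar c')\quad\Rightarrow\quad
\rk_{Q(\gC,\bar c')}\varphi(\gC,\bar a')\le d.
\]
So a definable family of sets of rank $\le d$ consists of instances of one
formula over $C$, all of whose instances have rank $\le d$. Also, a thin
set definable over $A$ is an instance, with parameters from $A$, of a thin
formula over $C$.

3) If $\rk X\le d$ and $\langle Y_e:e\in X\rangle$ is a definable family of
sets of rank $\le d'$, then $\bigcup_{e\in X}Y_e$ has rank $\le d+d'$.

4) If $C\subseteq M\prec\gC$ and $X$ is thin and definable over $M$, then
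$|X\cap M|\le|Q\cap M|+\aleph_0$.

5) If $Z\subseteq Q$ then $\cl(A\cup Z)=\cl(A)$.

6) For any set $A'$, a large type has a realization outside $\cl(A')$.
\end{observation}

\begin{proof}
1) Only unions need an argument, and we may assume $Q\ne\emptyset$. Use
induction on $d$, and combine two covering families into
$\langle X_{\bar z}\cup X'_{\bar z'}\rangle$. A set of smaller rank is
covered by a constant family.

2) Use induction on $d$. By saturation and finite disjunctions it suffices
to treat $W=\{\bar a\}$. For $d=0$, let $\vartheta$ bound the number of
solutions. Now let $\varphi(\gC,\bar a)$ be covered by the sets
$\psi(\gC,\bar z,\bar b)$, $\bar z\in Q^k$, each of rank $\le d$. The
induction hypothesis for $\psi$ and $Q^k\times\{\bar b\}$ gives
$\vartheta'(\bar z,\bar w,\bar u)$. Let $\vartheta(\bar y,\bar u)$ say that
for some $\bar w$, every $\bar z\in Q(\gC,\bar u)^k$ satisfies
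$\vartheta'(\bar z,\bar w,\bar u)$, and the corresponding sets
$\psi(\gC,\bar z,\bar w)$ cover $\varphi(\gC,\bar y)$. For the last two
assertions use $\varphi(x,\bar y)\wedge\vartheta(\bar y,\bar c)$.

3) Use induction on $d$. The case $d=0$ is 1). If the sets $X_{\bar z}$
cover $X$, then the sets $\bigcup\{Y_e:e\in X\cap X_{\bar z}\}$ cover the
union.

4) Use induction on the rank. By 2) and elementarity the covering family
can be defined over $M$. Then $X\cap M$ is covered by the sets
$X_{\bar z}$ with $\bar z\in(Q\cap M)^k$.

5) Let $g\in\varphi(\gC,\bar a,\bar z)$, where $\varphi$ is a thin formula
over $C$, $\bar a$ is from $A$ and $\bar z\in Z^k$. Then $g$ belongs to
$\bigcup_{\bar z'\in Q^k}\varphi(\gC,\bar a,\bar z')$, which is thin and
definable over $A\cup C$.

6) Use 1) and compactness.
\end{proof}

\begin{definition}\label{widedef}
1) A sequence $\langle g_i:i<\omega\rangle$ is \emph{$Q$-wide} when for every
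$Q$-thin formula $\varphi$ there is $n$ such that each instance of $\varphi$
contains $g_i$ for at most $n$ indices $i$. By \ref{basic}(2) it suffices
to consider formulas over $C$.

2) A finite or infinite sequence $\langle g_i\rangle$ is \emph{rising over
$A$} when $g_i\notin\cl(A\cup\{g_j:j<i\})$ for every $i$.
\end{definition}

The aim of this section is the following.

\begin{theorem}\label{wide}
\underline{The Wide Sequence Theorem}
Assume that $T$ is dependent or simple, $C\subseteq A$, and $p\in S_1(A)$ is
large. Then there is a $Q$-wide sequence of realizations of $p$.
\end{theorem}

By \ref{basic}(6), $p$ has an infinite rising sequence of realizations.
By \ref{basic}(2), being rising over $A$ is expressed by a partial type over
$A$. It passes to subsequences. In the next two claims, $C\subseteq A$ and
``rising'' means rising over $A$.

\begin{claim}\label{minimal}
Let $p\in S_1(A)$, and assume that some thin set contains an infinite rising
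sequence of realizations of $p$. Then there are a formula
$\psi(x,\bar z,\bar y)$ over $C$, a number $N\ge2$, a tuple $\bar b$, tuples
$\bar z_i\in Q^k$, and a rising sequence $\langle g_i:i<\omega\rangle$ of
realizations of $p$, such that:
\begin{enumerate}
\item[(a)] $\gC\models\psi(g_i,\bar z_i,\bar b)$ for all $i$;
\item[(b)] no instance of $\psi$ contains a rising sequence of $N$
realizations of $p$.
\end{enumerate}
Moreover, if $Z$ is the set of all entries of the tuples $\bar z_i$, then
\begin{enumerate}
\item[(c)] $\tp(g_i/A\cup Z\cup\{g_j:j<i\})$ is large for all $i$.
\end{enumerate}
\end{claim}

\begin{proof}
Among the thin sets containing such a sequence, choose one of least rank.
The terms of a rising sequence are distinct, so this rank is some $d+1$. By
\ref{basic}(2) the set is covered by sets $\psi(\gC,\bar z,\bar b)$,
$\bar z\in Q^k$, where all instances of $\psi$ have rank $\le d$. This
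gives (a). If (b) failed for every $N$, compactness would give an instance
of $\psi$ containing an infinite rising sequence of realizations of $p$,
against minimality. Clause (c) follows from \ref{basic}(5).
\end{proof}

In a dependent theory a rising sequence need not be wide. For example, in
an algebraically closed valued field the closed balls around one point are
indexed by the value group, yet they can include a rising sequence. So we
need a further argument, which is the main point of the paper.

\begin{claim}\label{cover}
\underline{The Non-covering Claim}
Assume that $T$ is dependent, $p\in S_1(A)$ is large, and
$\varphi(x,\bar w)$ is a thin formula over $C$. Then some finite set of
realizations of $p$ is contained in no instance of $\varphi$.
\end{claim}

\begin{proof}
Assume not. By compactness some instance of $\varphi$ contains an infinite
rising sequence of realizations of $p$. Let
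$\psi,N,\bar b,\bar z_i,g_i,Z$ be as in \ref{minimal}. Apply compactness to
\ref{minimal}(b), recalling that a disjunction of thin formulas is thin. We
get $\vartheta(x)\in p$ and thin formulas $\chi_j(x,x_0,\dots,x_{j-1})$ over
$A$, for $j<N$, such that:
\begin{enumerate}
\item[$(*)_1$] no instance of $\psi$ contains elements $e_0,\dots,e_{N-1}$
which satisfy $\vartheta(e_j)\wedge\neg\chi_j(e_j,e_0,\dots,e_{j-1})$ for
all $j<N$.
\end{enumerate}
Given parameters $\bar d_0,\dots,\bar d_{N-1}$, define
\begin{align*}
X_j&=\varphi(\gC,\bar d_j),\\
H_j&=\bigcup\{\chi_j(\gC,e_0,\dots,e_{j-1}):e_l\in X_l\text{ for }l<j\},\\
D_j&=(\vartheta(\gC)\cap X_j)\setminus H_j.
\end{align*}
Then:
\begin{enumerate}
\item[$(*)_2$] $H_j$ is thin and depends only on
$\bar d_0,\dots,\bar d_{j-1}$, and no instance of $\psi$ meets all of
$D_0,\dots,D_{N-1}$.
\end{enumerate}
[Why? Apply \ref{basic}(3) $j$ times for the thinness, and $(*)_1$ for the
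last assertion.]

Fix $m<\omega$. By induction on $i<m$ we choose parameters
$\bar d^{\,i}_0,\dots,\bar d^{\,i}_{N-1}$, with associated sets
$H^i_j,D^i_j$, and elements $e_\eta$ for $\eta\in{}^{i+1}N$, such that:
\begin{enumerate}
\item[$(*)_3$] $\langle e_{\eta\rest1},\dots,e_{\eta\rest(i+1)}\rangle$ has
the same type over $A\cup Z$ as $\langle g_0,\dots,g_i\rangle$, and
$e_\eta\in D^i_{\eta(i)}$.
\end{enumerate}
[Why is this possible? At stage $i$ we use induction on $j<N$. When we reach
$j$, the thin set $H^i_j$ is already determined. For $\nu\in{}^iN$, the type
required of $e_{\nu^\frown\langle j\rangle}$ is conjugate over $A\cup Z$ to
the type in \ref{minimal}(c). So it is large, and we realize it outside
$H^i_j$. These $N^i$ elements realize $p$. By our assumption they all lie in
one instance $\varphi(\gC,\bar d^{\,i}_j)$.]

By $(*)_3$ and \ref{minimal}(a), for every $\eta\in{}^mN$ there is
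$\bar b_\eta$ such that $\psi(e_{\eta\rest(i+1)},\bar z_i,\bar b_\eta)$ holds
for all $i<m$. Put
\[
S_\eta=\{(i,j)\in m\times N:
\psi(\gC,\bar z_i,\bar b_\eta)\cap D^i_j\ne\emptyset\}.
\]
The set $S_\eta$ contains the graph of $\eta$. By $(*)_2$, for each $i$ it
contains at most $N-1$ pairs $(i,j)$. So any one set equals $S_\eta$ for at
most $(N-1)^m$ functions $\eta$. Hence
\begin{enumerate}
\item[$(*)_4$] there are at least $(N/(N-1))^m$ different sets $S_\eta$.
\end{enumerate}
But ``$(i,j)\in S_\eta$'' is expressed by a formula
$\delta_j(\bar b_\eta;\bar z_i,\bar d^{\,i}_0,\dots,\bar d^{\,i}_{N-1})$,
where $\delta_0,\dots,\delta_{N-1}$ do not depend on $i$ or $m$. For large
$m$, $(*)_4$ therefore contradicts \ref{facts}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}]
\underline{Case 1}: $T$ is dependent.

By \ref{basic}(6) we may extend $p$ and assume that $A$ is a model $M$. Let
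$g$ realize $p$.
\begin{enumerate}
\item[$(*)$] If $\varphi(x,\bar w)$ is a thin formula over $C$, then
$\varphi(g,\bar w)$ divides over $M$.
\end{enumerate}
[Why? Otherwise, by \ref{facts}(3) and (4), it belongs to a global type
$r(\bar w)$ which is invariant over $M$. Then $\varphi(g',\bar w)\in r$ for
every $g'$ realizing $p$. This contradicts \ref{cover}.]

Let $\Delta$ be a finite set of thin formulas over $C$. Apply $(*)$ to their
disjunction, written with disjoint parameter variables. We get an
$M$-indiscernible sequence $\langle g_t:t\in\mathbb Q\rangle$ of realizations
of $p$ such that every instance of every $\varphi\in\Delta$ contains $g_t$
for only finitely many $t$. As $\mathbb Q$ is dense, each such $t$
contributes an alternation. So by \ref{facts}(2) their number is at most
some $n_\varphi$, which does not depend on $\Delta$. Compactness now gives
one sequence satisfying the bound $n_\varphi$ for every $\varphi$.

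\smallskip\noindent
\underline{Case 2}: $T$ is simple.

We show that every infinite rising sequence of realizations of $p$ is wide.
If one is not, then by compactness the assumption of \ref{minimal} holds;
we use the notation of that claim. By clause (c), the type of $g_i$ over
$A\cup Z\cup\{g_j:j<i\}$ has an infinite rising sequence of realizations.
By clause (b), that sequence shows that $\psi(g_i,\bar z_i,\bar y)$
$N$-divides over $\{g_j\bar z_j:j<i\}$. By clause (a), $\bar b$ satisfies all
these formulas. This contradicts \ref{facts}(5).
\end{proof}

\section{Arrays}

\begin{context}
In this section $T$ is dependent or simple.
\end{context}

We use terms only as names for witnesses.

\begin{definition}\label{assign}
For every $L$-formula $\varphi(y,x_1,\dots,x_n)$, $n\ge0$, take an $n$-place
function symbol $F_\varphi$. Let $\Tm(U)$ be the set of closed terms built
from these symbols, with the members of $U$ as constants.

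An \emph{assignment} is a map $a$ into $\gC$, defined on a set of terms
closed under subterms, such that for every $t=F_\varphi(t_1,\dots,t_n)$ in
its domain,
\[
\gC\models\exists y\,\varphi(y,a(t_1),\dots,a(t_n))\to
\varphi(a(t),a(t_1),\dots,a(t_n)).
\]
\end{definition}

We do not require $a(t)$ to be determined by $\varphi$ and the values
$a(t_i)$. An assignment on a subset of $\Tm(U)$ extends to $\Tm(U)$, by
induction on terms. By the Tarski--Vaught test, the range of an assignment
on $\Tm(U)$ is an elementary submodel of $\gC$.

\begin{definition}\label{array}
Let $\Lambda$ be a finite set of \emph{labels}. For $\ell\in\Lambda$ let
$Q_\ell\subseteq\gC$ be definable over $C$.

1) For $t\in\Tm(\Lambda)$ and $f:\Lambda\to\omega$, let
$t[f]\in\Tm(\Lambda\times\omega)$ be obtained by replacing each $\ell$ by
$(\ell,f(\ell))$. We call the terms $t[f]$ \emph{array terms}. They are
closed under subterms.

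2) A \emph{pre-array} is an assignment $a$ on the array terms such that each
\emph{row} $\langle a(\ell,i):i<\omega\rangle$ is $Q_\ell$-wide. We write
$\bar a_f=\langle a(t[f]):t\in\Tm(\Lambda)\rangle$.

3) It is an \emph{array} (over $C$) when $\tp(\bar a_f/C)$ does not depend on
$f$. We call this type, in the variables
$\langle x_t:t\in\Tm(\Lambda)\rangle$, the \emph{type of $a$}.

4) It is \emph{steady at $\ell$} when
\[
a(t[f])\in Q_\ell\quad\Rightarrow\quad a(t[f])=a(t[f'])
\]
for all $t$ and all $f,f'$ which differ only at $\ell$. It is \emph{steady}
when it is steady at every label.
\end{definition}

\begin{observation}\label{ramsey}
For every pre-array $a$ there is an array whose type contains each formula
over $C$ which all the tuples $\bar a_f$ satisfy.
\end{observation}

\begin{proof}
Fix the bounds which witness that the rows of $a$ are wide. With these
bounds, the demands on the new array form a set of first order formulas. A
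finite subset mentions only indices below some $n$, and asks for only
finitely many formulas to have a truth value independent of $f$. By the
finite product Ramsey theorem there are $W_\ell\subseteq\omega$ of size $n$
such that these truth values are constant for $f\in\prod_\ell W_\ell$.
Restricting $a$ to these indices and renumbering satisfies the finite
subset. Now use compactness.
\end{proof}

\begin{claim}\label{steady}
For every array there is a steady array with the same type.
\end{claim}

\begin{proof}
It suffices to make an array $a$ steady at a given label $\ell$, keeping its
type and its steadiness at other labels.

Let $Y$ be the set of values of the array terms in which the label $\ell$
does not occur. For $i<\omega$ let the \emph{column} $\bar d_i$ list the
values of the array terms in which $(\ell,i)$ occurs. We index the columns
in the same way for all $i$. Let $\bar d$ realize the limit of the types
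$\tp(\bar d_i/C\cup Y)$ along a non-principal ultrafilter on $\omega$. Let
$g$ be the entry of $\bar d$ which corresponds to the entries $a(\ell,i)$.

The row of $\ell$ is wide, so $g\notin\cl_{Q_\ell}(Y)$. Let $Z$ be the set of
entries of $\bar d$ which lie in $Q_\ell$. By \ref{basic}(5), the type
$\tp(g/C\cup Y\cup Z)$ is large relative to $Q_\ell$. By \ref{wide} it has a
$Q_\ell$-wide sequence of realizations $\langle g'_i:i<\omega\rangle$.
Extend each $g'_i$ to a realization $\bar d'_i$ of
$\tp(\bar d/C\cup Y\cup Z)$. Define $a'$ by replacing each $\bar d_i$ by
$\bar d'_i$.

Consider an instance of the implication in \ref{assign}, or a formula of the
type of $a$ applied to one $\bar a_f$, or an instance of steadiness at a
label $\ell'\ne\ell$ at which $a$ is steady. Each of these is a formula over
$C\cup Y$ about at most one column, and it is true of every $\bar d_i$. So it
is true of $\bar d$, and hence of every $\bar d'_i$. The new row is wide and
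the other rows have not changed. Thus $a'$ is an array with the same type,
and it is steady at every $\ell'\neq\ell$ at which $a$ is.

Finally, suppose that an entry of $\bar d'_i$ lies in $Q_\ell$. Then the
corresponding entry of $\bar d$ lies in $Z$. So this entry is the same in
all the $\bar d'_j$, and $a'$ is steady at $\ell$.
\end{proof}

We now iterate this along a finite tree, allowing new generators to enter
at any level.

\begin{definition}\label{tower}
A \emph{tower} consists of finite sets
$\emptyset=U_0\subseteq\dots\subseteq U_m$ and equivalence relations $E_r$
on $U_r$ such that:
\begin{enumerate}
\item[(a)] for $r<m$ and $y\in U_r$, the $E_{r+1}$-class of $y$ is contained
in its $E_r$-class;
\item[(b)] $E_m$ is equality.
\end{enumerate}
A set is \emph{$r$-separated} when it is a subset of $U_r$ whose members are
pairwise $E_r$-inequivalent. A term is $r$-separated when its set of
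constants is. We write $t(y'/y)$ for the result of replacing $y$ by $y'$
throughout $t$.
\end{definition}

\begin{lemma}\label{finite}
\underline{The Finite Tree Lemma}
Fix a tower.

1) For $y\in U_m$ let $P_y,Q_y$ be definable sets such that $P_y$ is not
$Q_y$-thin. Assume that, for each $r$, the pair $(P_y,Q_y)$ is constant on
the $E_r$-classes. Then there is an assignment $a$ on $\Tm(U_m)$, one-to-one
on $U_m$, such that $a(y)\in P_y$ for all $y$, and
\begin{enumerate}
\item[$\circledast$] if $t$ is $r$-separated, $y$ occurs in $t$,
$y'\mathrel{E_r}y$ and $a(t)\in Q_y$, then $a(t)=a(t(y'/y))$.
\end{enumerate}

2) Let $<$ be a linear order of $\gC$ definable without parameters, and put
$I_c=\{x:x\le c\}$. Assume that $\gC$ is not $I_c$-thin for any $c$. Then
there are $c_1<\dots<c_m$ such that the conclusion of 1) holds with $P_y=\gC$
and $Q_y=I_{c_r}$ for $y\in U_r\setminus U_{r-1}$. In addition we can have
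$a(t)\le c_{r+1}$ whenever $r<m$ and $t$ is $r$-separated.
\end{lemma}

\begin{proof}
1) Let all the $P_y,Q_y$ be definable over $C$. Put $\Lambda_r=U_r/E_r$, and
attach $Q_y$ to the class of $y$. Let $\pi_r:\Tm(U_r)\to\Tm(\Lambda_r)$
replace each constant by its class.

We choose steady arrays $a_r$ on $\Lambda_r$, with types $q_r$, by induction
on $r$. Say that $q_r$ \emph{accepts} a formula
$\varphi(x_{t_1},\dots,x_{t_n})$, where $t_i\in\Tm(U_r)$, when
$\varphi(x_{\pi_rt_1},\dots,x_{\pi_rt_n})\in q_r$. Let $\sigma(t,y,y')$ be
the formula
\[
x_t\in Q_y\to x_t=x_{t(y'/y)}.
\]
We demand:
\begin{enumerate}
\item[$(*)_1$] $q_r$ accepts $x_y\in P_y$ for $y\in U_r$;
\item[$(*)_2$] if $u$ is $r$-separated, then every formula in the variables
$x_t$, $t\in\Tm(u)$, which $q_r$ accepts is accepted by $q_{r+1}$;
\item[$(*)_3$] if $t$ is $r$-separated, $y$ occurs in $t$ and
$y'\mathrel{E_r}y$, then $q_{r+1}$ accepts $\sigma(t,y,y')$.
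\end{enumerate}

Let $a_0$ be any assignment on $\Tm(\emptyset)$. Given $a_r$, call a label of
$\Lambda_{r+1}$ \emph{old} if it is a subset of $U_r$. Its \emph{parent} is
then the $E_r$-class containing it. We define a pre-array $b$ on
$\Lambda_{r+1}$ in three steps.
\begin{enumerate}
\item[(i)] Suppose that the labels of an array term are old and have
pairwise distinct parents. Replace each label by its parent, keeping the
indices, and give the term the value which $a_r$ gives the result.
\item[(ii)] For a label $y/E_{r+1}$ which is not old, let its row be a
$Q_y$-wide sequence in $P_y$. Since $P_y$ is not thin, it extends to a large
type over $C$, so \ref{wide} provides such a sequence.
\item[(iii)] What we have defined is an assignment. Extend it to all array
terms.
\end{enumerate}
The row of an old label is the row of its parent, so $b$ is a pre-array.

Let $u$ be $r$-separated and $f:\Lambda_{r+1}\to\omega$. Choose
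$f^*:\Lambda_r\to\omega$ with $f^*(y/E_r)=f(y/E_{r+1})$ for $y\in u$. By (i),
\[
b((\pi_{r+1}t)[f])=a_r((\pi_rt)[f^*])\qquad\text{for }t\in\Tm(u).
\]
So the formulas required by $(*)_2$ hold of every $\bar b_f$. With (ii), the
same follows for those required by $(*)_1$. In the situation of $(*)_3$, the
terms $t$ and $t(y'/y)$ have the same image under $\pi_r$, and their two
functions $f^*$ can be chosen to differ only at $y/E_r$. As $a_r$ is steady,
the formulas required by $(*)_3$ also hold of every $\bar b_f$. Now
\ref{ramsey} and \ref{steady} give $a_{r+1}$.
\begin{enumerate}
\item[$(*)_4$] For $r,t,y,y'$ as in $(*)_3$, every $q_s$ with $r\le s\le m$
accepts $\sigma(t,y,y')$.
\end{enumerate}
[Why? Use induction on $s$. The case $s=r$ is trivial. If
$y\mathrel{E_s}y'$, apply $(*)_3$ at level $s$. Otherwise the constants of
$t$ together with $y'$ form an $s$-separated set, and we apply $(*)_2$.]

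Since $E_m$ is equality, a realization of $q_m$ is an assignment on
$\Tm(U_m)$. It satisfies $\circledast$ by $(*)_4$. It is one-to-one on $U_m$,
because an equation $x_y=x_{y'}$ in $q_m$ with $y\ne y'$ would make the row
of $y$ constant, and a constant sequence is not wide.

2) The order has no last element, since $I_c$ is $I_c$-thin. Repeat the
proof, with $a_r$ an array over $\{c_1,\dots,c_r\}$. After choosing $a_r$,
choose $c_{r+1}$ above $c_1,\dots,c_r$ and above the range of $a_r$. This
determines $Q_y$ for $y\in U_{r+1}\setminus U_r$. Then define $b$, and apply
\ref{ramsey} and \ref{steady} over $\{c_1,\dots,c_{r+1}\}$. By (i), $q_{r+1}$
accepts $x_t\le c_{r+1}$ for every $r$-separated $t$. By $(*)_2$, so does
$q_m$.
\end{proof}

\section{The transfer theorems}

\begin{theorem}\label{many}
\underline{The Many-Cardinal Theorem}
Let $T$ be dependent or simple. For $s\in S$, where $S\neq\emptyset$, let
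$P_s\subseteq\gC$ be an infinite set definable without parameters, and let
$\lambda_s$ be a cardinal. Put $\lambda=\min_s\lambda_s$ and
$\kappa=\sup_s\lambda_s$. Assume that $\lambda\ge|T|+|S|+\aleph_0$ and that
$(\kappa,\lambda)$ is a tree pair. Then the following are equivalent:
\begin{enumerate}
\item[(A)] $T$ has a model $N$ with $|P_s^N|=\lambda_s$ for every $s\in S$;
\item[(B)] no $P_s$ is co-analysable in a finite union of sets $P_{s'}$ with
$\lambda_{s'}<\lambda_s$.
\end{enumerate}
\end{theorem}

To prescribe the cardinality of $N$ itself, include $\gC$ among the $P_s$.

\begin{proof}
(A) implies (B) by \ref{basic}(4). Assume (B).

Let $B$ witness that $(\kappa,\lambda)$ is a $\delta$-tree pair. Choose
$B_s\subseteq B$ of cardinality $\lambda_s$, and let
$U=\{(s,\eta):s\in S,\ \eta\in B_s\}$. For $\alpha<\delta$ define
\[
(s,\eta)\mathrel{E^\alpha}(s',\eta')\quad\Longleftrightarrow\quad
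s=s'\text{ and }\eta\rest\alpha=\eta'\rest\alpha.
\]
Call a term $\alpha$-separated when its constants are pairwise
$E^\alpha$-inequivalent. As $\delta$ is a limit ordinal, every term is
$\alpha$-separated for some $\alpha<\delta$.
\begin{enumerate}
\item[$(*)$] There is an assignment $a$ on $\Tm(U)$, one-to-one on $U$, with
$a(s,\eta)\in P_s$ for all $(s,\eta)$, and with the following property. If
$t$ is $\alpha$-separated, $y=(s,\eta)$ occurs in $t$,
$y'\mathrel{E^\alpha}y$, and $a(t)\in P_{s'}$ where
$\lambda_{s'}<\lambda_s$, then $a(t)=a(t(y'/y))$.
\end{enumerate}
[Why? These demands are first order formulas in the values of $a$. Finitely
many of them mention only a finite $U'\subseteq U$, a finite $S'\subseteq S$,
and levels $\alpha_1<\dots<\alpha_{m-1}$. Form the tower with $U_r=U'$ for
$1\le r\le m$, where $E_r$ is the restriction of $E^{\alpha_r}$ for
$1\le r<m$. For $y=(s,\eta)$ let
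\[
P_y=P_s,\qquad
Q_y=\bigcup\{P_{s'}:s'\in S',\ \lambda_{s'}<\lambda_s\}.
\]
By (B), \ref{finite}(1) applies and satisfies these finitely many demands.
Now use compactness.]

Let $N\prec\gC$ be the range of $a$. Clearly $|P_s^N|\ge\lambda_s$.

For the other inequality fix $s$. For each term $t$ with $a(t)\in P_s$,
choose $\alpha$ such that $t$ is $\alpha$-separated. The \emph{code} of $t$
consists of $\alpha$ and of the expression obtained from $t$ by replacing
every constant $(s',\eta)$ with $\lambda_{s'}>\lambda_s$ by
$(s',\eta\rest\alpha)$. Codes are finite strings over an alphabet of size at
most
\[
|T|+|\delta|+|S|\cdot\lambda+|S|\cdot\lambda_s=\lambda_s.
\]
Suppose that $t$ and $t'$ have the same code. Then we can pass from $t$ to
$t'$ by replacing, one at a time, constants $(s',\eta)$ with
$\lambda_{s'}>\lambda_s$ by $E^\alpha$-equivalent constants. All the
intermediate terms are $\alpha$-separated. By $(*)$ each replacement keeps
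the value, which therefore stays in $P_s$. So $a(t)=a(t')$, and
$|P_s^N|\le\lambda_s$.
\end{proof}

\begin{conclusion}\label{three}
Let $T$ be dependent or simple. Assume that $T$ has a model $M$ with
\[
\aleph_0\le|P_0^M|<\dots<|P_{n-1}^M|<\|M\|.
\]
Let $|T|+\aleph_0\le\lambda_0\le\dots\le\lambda_n$, where
$(\lambda_n,\lambda_0)$ is a tree pair. Then $T$ has a model $N$ of
cardinality $\lambda_n$ with $|P_i^N|=\lambda_i$ for all $i<n$.

In particular, the three-cardinal conjecture $\odot_1$ holds for dependent
theories and for simple theories.
\end{conclusion}

\begin{proof}
Put $P_n=\gC$. Clause (B) of \ref{many} follows from \ref{basic}(4), applied
to $M$.
\end{proof}

\stars

We turn to ordered models.

\begin{theorem}\label{like}
\underline{The $\kappa$-like Model Theorem}
Let $T$ be dependent, and let $<$ be a linear order of $\gC$ definable
without parameters. Assume that $T$ has a $\theta$-like model for some
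uncountable $\theta$. Let $\kappa$ be singular and
$|T|+\aleph_0\le\lambda<\kappa$. Then $T$ has a $\kappa$-like model in each of
the following cases:
\begin{enumerate}
\item[(a)] $\theta$ is regular and $(\kappa,\lambda)$ is a tree pair;
\item[(b)] $(\kappa,\lambda)$ is a $\cf(\kappa)$-tree pair.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M\prec\gC$ be $\theta$-like, and put $\delta=\cf(\kappa)$. Increasing
$\lambda$, we may assume $\lambda\ge\delta$. Fix increasing cardinals
$\langle\kappa_i:i<\delta\rangle$ with supremum $\kappa$ and with
$\kappa_0\ge\lambda$. As before, $I_c=\{x:x\le c\}$.
\begin{enumerate}
\item[$(*)_1$] $\gC$ is not $I_c$-thin for any $c\in\gC$.
\end{enumerate}
[Why? Otherwise, by \ref{basic}(2) and elementarity, $\gC$ is $I_{c'}$-thin
for some $c'\in M$. Then \ref{basic}(4) gives
$\theta\le|I_{c'}\cap M|+\aleph_0<\theta$.]

\smallskip\noindent
\underline{Case (a)}: Since $\theta$ is regular, for every
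$\varphi(y,\bar x)\in L$ the model $M$ satisfies
\[
\forall u\,\exists v\,\forall\bar x\le u\,
\bigl(\exists y\,\varphi(y,\bar x)\to\exists y\le v\,\varphi(y,\bar x)\bigr).
\]
By $(*)_1$ and \ref{wide}, for every $c$ there is an $I_c$-wide sequence. So
by saturation we can choose an increasing sequence
$\langle c_i:i<\delta\rangle$ such that $I_{c_0}$ is infinite and, for $j<i$:
\begin{enumerate}
\item[$(*)_2$] $I_{c_i}$ contains an $I_{c_j}$-wide sequence, and so is not
$I_{c_j}$-thin;
\item[$(*)_3$] every consistent $L$-formula $\varphi(y,\bar a)$ with $\bar a$
from $I_{c_j}$ has a solution in $I_{c_i}$.
\end{enumerate}
Name the $c_i$ by constants; this preserves dependence. By $(*)_2$ and
\ref{many}, the expanded theory has a model $N$ with
$|I_{c_i}^N|=\kappa_i$ for all $i$. By $(*)_3$ and the Tarski--Vaught test,
$\bigcup_{i<\delta}I_{c_i}^N$ is an elementary submodel of the $L$-reduct of
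$N$. It is $\kappa$-like.

\smallskip\noindent
\underline{Case (b)}: Here the witnesses need not be bounded in advance, so
we introduce the generators gradually. Let $B$ witness that
$(\kappa,\lambda)$ is a $\delta$-tree pair, and choose $B_i\subseteq B$ of
cardinality $\kappa_i$. Put
\[
U^\alpha=\{(i,\eta):i\le\alpha,\ \eta\in B_i\},\qquad
U=\bigcup_{\alpha<\delta}U^\alpha.
\]
Define $E^\alpha$ on $U^\alpha$ as in the proof of \ref{many}. Now call a term
$\alpha$-separated when its constants belong to $U^\alpha$ and are pairwise
$E^\alpha$-inequivalent. Every term is $\alpha$-separated for some $\alpha$.
\begin{enumerate}
\item[$(*)_4$] There are an increasing sequence
$\langle c_\alpha:\alpha<\delta\rangle$ in $\gC$ and an assignment $a$ on
$\Tm(U)$, one-to-one on $U$, such that for every $\alpha$-separated $t$:
\begin{enumerate}
\item[(i)] $a(t)\le c_{\alpha+1}$;
\item[(ii)] if $y=(i,\eta)$ occurs in $t$, $y'\mathrel{E^\alpha}y$ and
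$a(t)\le c_i$, then $a(t)=a(t(y'/y))$.
\end{enumerate}
\end{enumerate}
[Why? By compactness it suffices to satisfy finitely many of these demands.
Let $U'$ be the set of constants which they mention. Let
$\alpha_1<\dots<\alpha_{m-1}$ list the levels and the subscripts of the $c$'s
which they mention, together with the first coordinates of the members of
$U'$. For $1\le r<m$ let $U_r=U'\cap U^{\alpha_r}$ and let $E_r$ be the
restriction of $E^{\alpha_r}$. Let $U_m=U'$, with equality. This is a tower.
For $1\le r<m$, the members of $U_r\setminus U_{r-1}$ have first coordinate
$\alpha_r$. By $(*)_1$ we can apply \ref{finite}(2), and we use its $r$-th
bound as $c_{\alpha_r}$.]

The range $N$ of $a$ is a model of $T$ of cardinality $\kappa$. By (i), each
of its elements lies in some $I_{c_\beta}$. So it remains to bound
$|N\cap I_{c_\beta}|$.

Code an $\alpha$-separated term $t$ with $a(t)\le c_\beta$ by $\alpha$ and by
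the result of replacing each constant $(i,\eta)$ with $i\ge\beta$ by
$(i,\eta\rest\alpha)$. For these $i$ we have $c_\beta\le c_i$. So by (ii), as
in the proof of \ref{many}, the code determines $a(t)$. There are at most
$\lambda+\sum_{i<\beta}\kappa_i\le\kappa_\beta<\kappa$ codes. Hence $N$ is
$\kappa$-like.
\end{proof}

\section{Necessity of the hypotheses}

\begin{example}\label{ex}
Let $R$ be the field of real algebraic numbers. Let $K=R((t))$, with its
usual valuation $v$, ordered so that $t$ is a positive infinitesimal. The
valued field $K$ is dependent, by the theorems of Delon \cite{De} and of
Gurevich and Schmitt \cite{GS}; see \cite[Appendix A]{Si}. Its order is
definable from $t$, since $x>0$ if and only if $x$ or $tx$ is a non-zero
square.

Let $X=\{x\in K:x>0,\ v(x)\ge0\}$. Let $P$ be the countable set of balls
$b=x+t^nR[[t]]$, where $x\in R[[t]]$ and $n<\omega$. We call $n=n(b)$ the
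\emph{level} of $b$.

The structure $\gA$ has as its universe the disjoint union of $P$ and $X$.
Its relations are $P$, ``$x\in b$'', ``$n(b)\le n(b')$'',
``$v(x)\le n(b)$'' and the following linear order $<$. The set $P$ comes
first, ordered by level and, within a level, by the order of $K$. Then comes
$X$, in the reverse of the order of $K$.

Let $T_*$ be the theory of $\gA$. It is countable, and it is dependent
because $\gA$ is interpretable in $K$.
\end{example}

\begin{claim}\label{nec}
1) If $N\models T_*$ and $\delta$ is the cofinality of $(N,<)$, then
$(|X^N|,|P^N|)$ is a $\delta$-tree pair.

2) If $T_*$ has a $\kappa$-like model, then $(\kappa,\lambda)$ is a
$\cf(\kappa)$-tree pair for some $\lambda<\kappa$.

3) If $2^{\aleph_0}\ge\aleph_\omega$, then $T_*$ has an $\aleph_\omega$-like
model.
\end{claim}

\begin{proof}
1) The levels of $N$ form a linear order $H$ with no last element. The
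valuation gives a weakly increasing map from the final segment $X^N$ onto
$H$. So $H$ has cofinality $\delta$. Let
$\langle h_\alpha:\alpha<\delta\rangle$ be increasing and cofinal in $H$. For
$x\in X^N$ let $\eta_x(\alpha)$ be the ball of level $h_\alpha$ which
contains $x$. Distinct points lie in distinct balls at all high enough
levels, so the functions $\eta_x$ are distinct. Also $\eta_x\rest\alpha$ is
determined by $\eta_x(\alpha)\in P^N$.

2) In a $\kappa$-like model $N$ the set $P^N$ is bounded. So $|P^N|<\kappa$
and $|X^N|=\kappa$. The cofinality of $N$ is $\cf(\kappa)$, and we apply 1).

3) Let $X_n=\{x\in X:v(x)=n\}$. Choose $X'_n\subseteq X_n$ of cardinality
$\aleph_n$ which meets every ball contained in $X_n$. The substructure $\gA'$
on $P\cup\bigcup_nX'_n$ is $\aleph_\omega$-like.

To prove $\gA'\prec\gA$, let $\bar a$ be a finite tuple from $\gA'$ and let
$x\in X\setminus\gA'$. By the Tarski--Vaught test it suffices to find an
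automorphism of $\gA$ which fixes $\bar a$ and moves $x$ into $\gA'$. Choose
a ball $b\ni x$ which contains no point of $\bar a$, and whose level exceeds
$v(x)$ and the levels of all the balls in $\bar a$. Choose
$x'\in b\cap X'_{v(x)}$. Translate the points of $b$ and the balls contained
in $b$ by $x'-x$, and fix everything else. As $b$ is convex and $v$ is
constant on $b$, this is an automorphism.
\end{proof}

\begin{remark}
1) The structure $\gA$ is a $(2^{\aleph_0},\aleph_0)$-model. By \ref{three}
and \ref{nec}(1), for $\kappa>\lambda\ge\aleph_0$ the theory $T_*$ has a
$(\kappa,\lambda)$-model if and only if $(\kappa,\lambda)$ is a tree pair. So
the tree pair hypothesis in \ref{many} cannot be weakened.

2) Assume $2^{\aleph_0}\ge\aleph_\omega$, and let $\kappa$ be singular. By
\ref{like}(b) and \ref{nec}, the following are equivalent:
\begin{enumerate}
\item[(a)] every countable dependent theory with an $\aleph_\omega$-like model
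has a $\kappa$-like model;
\item[(b)] $(\kappa,\lambda)$ is a $\cf(\kappa)$-tree pair for some
$\lambda<\kappa$.
\end{enumerate}
\end{remark}

\begin{conclusion}\label{cohen}
Add $\kappa=\aleph_{\omega_1}$ Cohen reals to a model of GCH. In the
extension $(\kappa,\aleph_0)$ is a tree pair, and $T_*$ has an
$\aleph_\omega$-like model but no $\kappa$-like model. So $\odot_2$
consistently fails for a dependent theory, and the regularity of $\theta$
cannot be omitted from \ref{like}(a).
\end{conclusion}

\begin{proof}
In the extension $V[G]$ we have $2^{\aleph_0}\ge\kappa$. So
$(\kappa,\aleph_0)$ is an $\omega$-tree pair, and \ref{nec}(3) applies. By
\ref{nec}(2) it suffices to prove that a tree of height $\omega_1$ with at
most $\lambda$ nodes, where $\aleph_1\le\lambda<\kappa$, has fewer than
$\kappa$ cofinal branches.

By the countable chain condition, a copy of the tree belongs to the extension
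$W$ of $V$ generated by $\lambda$ of the Cohen reals. In $W$ we have
$2^\lambda=\lambda^+<\kappa$. So it suffices to recall the standard fact that
the remaining Cohen forcing adds no cofinal branch.

Work in $W$, and suppose that $p$ forces $\dot b$ to be a new cofinal branch.
Take a countable elementary submodel $\mathcal M$ of a large $H(\chi)$ which
contains $p$, $\dot b$, the tree and the forcing. Let
$\alpha=\mathcal M\cap\omega_1$. Choose $q$ extending $p$ which decides the
node of $\dot b$ at level $\alpha$, and hence its nodes at all lower levels.
The finite function $q\cap\mathcal M$ belongs to $\mathcal M$ and extends
$p$. Since $\dot b$ is forced to be new, $q\cap\mathcal M$ has two extensions
in $\mathcal M$ which force different nodes at some level $\beta<\alpha$.
Both are compatible with $q$, a contradiction.
\end{proof}

\begin{question}
1) Does \ref{wide} hold for all $\mathrm{NTP}_2$ theories? If so, the proofs
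of \ref{many} and \ref{like} apply to them without change.

2) Let $T$ be countable and dependent, with a model $M$ such that
$\|M\|>2^{|P^M|}$ and $P^M$ is infinite. Does ZFC prove that $T$ has a
$(\lambda^{++},\lambda)$-model for every infinite $\lambda$?

3) Does ZFC prove that a countable dependent theory with an $\aleph_1$-like
model has a $\lambda^+$-like model for every infinite $\lambda$?
\end{question}

\end{document}
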